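\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathfrak W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\M}{\mathrm M}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\fin}{\widehat G_{\mathrm{fin}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

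\title{The Fourier--Stieltjes algebra\\ of a residually finite group\\
need not be operator Connes-amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Runde, Spronk, and Wiersma asked for which locally compact groups $G$ the
Fourier--Stieltjes algebra $B(G)$ is operator Connes-amenable, and they proved
that a discrete group of this kind has the factorization property. We show that
the converse is false: $B(\SL(n,\Z))$ is operator Connes-amenable only for
$n\le 2$. We also answer their question for all groups with an injective group
von Neumann algebra, among them the connected groups and the groups of type I:
here $B(G)$ is operator Connes-amenable precisely when $G$ is amenable. Finally,
for a discrete linear group, $B(G)$ has a normal, virtual operator diagonal
precisely when $G$ is amenable. In particular, the operator Connes-amenable
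algebra $B(\F_2)$ has none.
\end{abstract}

\section*{Introduction}

By a theorem of B.~E.~Johnson (\cite{Joh}), the amenability of a locally compact
group $G$ can be read off the Hochschild cohomology of $L^1(G)$. Z.-J.~Ruan found
the dual statement (\cite{Rua}): $G$ is amenable exactly when its Fourier algebra
$A(G)$ is amenable in the category of operator spaces.

These two algebras are ideals in the measure algebra $M(G)$ and in the
Fourier--Stieltjes algebra $B(G)$, respectively. The larger algebras carry
$w^*$-topologies, which makes Connes-amenability the appropriate notion for them.
V.~Runde proved that the amenability of $G$, the Connes-amenability of $M(G)$,
and the existence of a normal, virtual diagonal for $M(G)$ are equivalent
(\cite{Run1}). For $B(G)$, Connes-amenability forces $G$ to have an abelian
subgroup of finite index (\cite{RU}), so one turns to the operator space version
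introduced by Runde and N.~Spronk (\cite{RS}). At this point the duality fails.
The algebra $B(G)$ is operator Connes-amenable if $G$ is amenable, but also if
$C^*(G)$ is residually finite-dimensional, as is the case for the free group
$\F_2$.

The first groups for which $B(G)$ is \emph{not} operator Connes-amenable were
found only recently, by Runde, Spronk, and M.~Wiersma (\cite{RSW}). They are the
non-compact groups with property (T) and finite almost periodic
compactification, and the discrete groups without the factorization property.
The question posed in \cite{RSW} is for which $G$ the algebra $B(G)$ is operator
Connes-amenable. Neither obstruction applies to an infinite, residually finite
group, since such a group has the factorization property (see \cite{Kir}). For
discrete groups, that property is thus the obvious candidate for an answer. Nor
does either obstruction apply to $\SL(2,\R)$.

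We shall prove that the candidate is wrong, even for finitely presented, linear
groups: $B(G)$ is not operator Connes-amenable for any discrete group $G$
containing a finite index subgroup of $\SL(3,\Z)$ (Theorem \ref{main}). This
strengthens B.~Bekka's theorem that $C^*(\SL(n,\Z))$ is not residually
finite-dimensional for $n\ge3$ (\cite{Bek}). We then answer the question of
\cite{RSW} for every group whose von Neumann algebra is injective (Corollary
\ref{injcor}). Lastly, we show that the duality with $M(G)$ is restored for
discrete linear groups if one asks for a normal, virtual operator diagonal
(Corollary \ref{lincor}). We do not obtain a characterization valid for all
groups; two cases that remain open are named at the end.

Our method comes from \cite{Run3}, which deals with the dual of the space of
weakly almost periodic functions on $G$. There, a hypothetical diagonal is cut
down by a central projection, and the outcome is an identity for an ideal that
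cannot have one. We follow this plan, though we use no result of \cite{Run3}.
Our projection is the support of the finite-dimensional representations, and our
ideal consists of the weakly mixing coefficient functions. For a Kazhdan group,
the cut is admissible on a certain submodule of $C^*(G)$, and an expansion
theorem of J.~Bourgain and P.~Varj\'u shows that this submodule is large enough.

\section{Operator Connes-amenability and diagonals}

We start by fixing notation; \cite{ER} and \cite{Eym} are our references for
operator spaces and for $B(G)$. Group representations are always continuous and
unitary.

Let $G$ be a locally compact group, so that $B(G)=C^*(G)^*$, and put
$W^*(G):=B(G)^*$. We view $G$ and $L^1(G)$ as subsets of $W^*(G)$. The dual of
the operator space projective tensor product $B(G)\hat\otimes B(G)$ is the von
Neumann algebra
\[
  \W:=W^*(G)\,\bar\otimes\,W^*(G).
\]
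The adjoint of the multiplication $\Delta\colon B(G)\hat\otimes B(G)\to B(G)$ is
the normal $^*$-homomorphism with $\Delta^*s=s\otimes s$ for $s\in G$. For
$u\in B(G)$ and $s,t\in G$, we write $u_{s,t}(r):=u(srt)$.

The algebra $B(G)$ acts on $W^*(G)$ by $\la u\cdot x,v\ra:=\la x,uv\ra$. On
$L^1(G)$ this is pointwise multiplication, so $C^*(G)$ is a submodule. Since
$\la u\cdot x,v\ra=\la v\cdot x,u\ra$, the map $u\mapsto u\cdot x$ is
$w^*$-weakly continuous whenever $x\in C^*(G)$.

\begin{definition}[\cite{RS}]
A dual operator $B(G)$-bimodule $E$ is \emph{normal} if $u\mapsto u\cdot\phi$
and $u\mapsto\phi\cdot u$ are $w^*$-continuous for all $\phi\in E$. We call
$B(G)$ \emph{operator Connes-amenable} if all $w^*$-continuous, completely
bounded derivations from $B(G)$ into such modules are inner.
\end{definition}

The two actions of $B(G)$ on $\W$ are given by
\[
  \la L_wX,u\otimes v\ra:=\la X,wu\otimes v\ra
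  \quad\text{and}\quad
  \la R_wX,u\otimes v\ra:=\la X,u\otimes vw\ra .
\]
Let $\cF(G)$ consist of those $X\in\W$ for which
$(u,v)\mapsto\la X,u\otimes v\ra$ is separately $w^*$-continuous. Let $\cS(G)$
consist of those $X\in\W$ for which $w\mapsto L_wX$ and $w\mapsto R_wX$ are
$w^*$-weakly continuous. Both spaces are closed submodules of $\W$. Since
$L_w\Delta^*x=R_w\Delta^*x=\Delta^*(w\cdot x)$, we have
$\Delta^*C^*(G)\subset\cS(G)\subset\cF(G)$.

\begin{definition}
Let $\mathcal X$ be $\cS(G)$ or $\cF(G)$. A \emph{diagonal on $\mathcal X$} is a
functional $\M\in\W^*$ such that
\[
  \la L_wX,\M\ra=\la R_wX,\M\ra
  \quad\text{and}\quad
  \la\Delta^*x,\M\ra=\la x,1\ra
\]
for all $X\in\mathcal X$, $w\in B(G)$, and $x\in C^*(G)$. A diagonal on $\cF(G)$
is called a \emph{normal, virtual operator diagonal} for $B(G)$.
\end{definition}

\begin{remarks}\mbox{}
\begin{enumerate}
\item Only the restriction of $\M$ to $\mathcal X$ matters. The space $\cF(G)$ is
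that of the separately $w^*$-continuous, jointly completely bounded bilinear
forms on $B(G)$, so the last notion is the usual one, transferred to operator
spaces.
\item Let $H$ be an open subgroup of $G$. The restriction map
$r\colon B(G)\to B(H)$ is a $w^*$-continuous, completely contractive, surjective
homomorphism. Composing derivations with $r$ shows that operator
Connes-amenability passes from $B(G)$ to $B(H)$. So does the existence of a
normal, virtual operator diagonal: compose it with $(r\otimes r)^*$, which maps
$\cF(H)$ into $\cF(G)$.
\end{enumerate}
\end{remarks}

The next statement is the operator space form of one half of
\cite[Theorem 4.8]{Run2}.

\begin{proposition}\label{diag}
If $B(G)$ is operator Connes-amenable, then there is a diagonal on $\cS(G)$.
\end{proposition}

\begin{proof}
The definition of $\cS(G)$ makes $\cS(G)^*$ a normal, dual operator bimodule.
Hence its $w^*$-closed submodule $E:=(\cS(G)/\Delta^*C^*(G))^*$ is normal as
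well. Let $m$ be the restriction of $1\otimes1$ to $\cS(G)$. The derivation
$u\mapsto u\cdot m-m\cdot u$ is completely bounded and $w^*$-continuous. It takes
its values in $E$, because $L_u$ and $R_u$ agree on $\Delta^*C^*(G)$. It is
therefore implemented by some $n\in E$, and any bounded extension of $m-n$ to
$\W$ is a diagonal on $\cS(G)$.
\end{proof}

\section{The ideal $B_\wm(G)$ of a Kazhdan group}\label{sec2}

In this section, $G$ is a locally compact group with property (T); see
\cite{BHV}.

Let $\fin$ be the set of equivalence classes of finite-dimensional, irreducible
representations of $G$. For $\pi\in\fin$, let $z_\pi\in W^*(G)$ be the central
projection onto the $\pi$-isotypic part, and set $z:=\sum_\pi z_\pi$. Define
$u_\ap\in B(G)$ by $\la x,u_\ap\ra:=\la zx,u\ra$, and let
\[
  B_\wm(G):=\{u\in B(G):u_\ap=0\}.
\]
These are the coefficient functions of the \emph{weakly mixing} representations,
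that is, of those without non-zero, finite-dimensional subrepresentations. The
tensor product of a weakly mixing representation with any other one is weakly
mixing. Thus $B_\wm(G)$ is an ideal. The functions with $u=u_\ap$ form a
complementary subalgebra, so that
\begin{equation}\label{mult}
  (uv)_\ap=u_\ap v_\ap\qquad(u,v\in B(G)).
\end{equation}

Property (T) implies that the projection $z_1$ of the trivial representation
lies in $C^*(G)$ (\cite{AW}, \cite{Val}). The same is then true for every
$z_\pi$. Indeed, if $\pi$ has dimension $d$ and character $\chi$, then
$z_\pi=d\,\bar\chi\cdot z_1$: the image of $\bar\chi\cdot z_1$ under a
representation $\sigma$ is the partial trace of the projection onto the
invariant vectors of $\bar\pi\otimes\sigma$, which is $d^{-1}\sigma(z_\pi)$.
Consequently,
\[
  J:=zW^*(G)\cap C^*(G)
\]
is the $c_0$-direct sum of the matrix algebras $z_\pi W^*(G)$, and
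$J^\perp=B_\wm(G)$. In particular, $J$ is a $B(G)$-submodule of $C^*(G)$.

Multiplication by $z$ need not map $C^*(G)$ into itself. We single out the
largest submodule on which it does:
\[
  K:=\{x\in C^*(G):z(u\cdot x)\in C^*(G)\text{ for all }u\in B(G)\}.
\]
Equivalently, $x\in K$ if and only if $\pi\mapsto\|\pi(u\cdot x)\|$ vanishes at
infinity on the discrete set $\fin$ for every $u\in B(G)$. The space $K$ is a
closed submodule containing $J$. Since $u\cdot(sx)=s(u_{s,e}\cdot x)$, we have
$sK=K$ for $s\in G$. Hence $K^\perp$ is a closed ideal of $B(G)$ that is
contained in $B_\wm(G)$ and invariant under left translation.

\begin{proposition}\label{noid}
If $K\ne J$, then the algebra $B_\wm(G)/K^\perp$ has no identity.
\end{proposition}

\begin{proof}
Let $\epsilon\in B_\wm(G)$ represent an identity. Left translations induce
automorphisms of $B_\wm(G)/K^\perp$, and automorphisms fix the identity. Thus
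$\epsilon-\epsilon_{s,e}\in K^\perp$ for all $s\in G$. Write
$\epsilon=(\sigma(\cdot)\xi\mid\eta)$ with $\sigma$ weakly mixing, so that
$\epsilon_{s,e}=(\sigma(\cdot)\xi\mid\sigma(s^{-1})\eta)$. The vector of least
norm in the closed convex hull of $\sigma(G)\eta$ is invariant and therefore
zero. So $0$ is a norm limit of convex combinations of the functions
$\epsilon_{s,e}$, and it follows that $\epsilon\in K^\perp$. This means that
$J^\perp=K^\perp$, that is, $J=K$.
\end{proof}

To make use of this, we need elements of $K\setminus J$. As in \cite{Bek}, we
look for a spectral gap that the finite-dimensional representations have on a
subgroup.

\begin{proposition}\label{gap}
Suppose that $G$ is discrete. Let $\mu$ be a finitely supported, symmetric
probability measure on a subgroup $\Lambda$ of infinite index, and let $0<r<1$.
If $\|\pi(\mu)\|\le r$ for all but finitely many $\pi\in\fin$, then $K\ne J$.
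\end{proposition}

\begin{proof}
Choose a continuous function $f\colon[-1,1]\to[0,1]$ that vanishes on
$[-\sqrt r,\sqrt r]$ and satisfies $f(1)=1$. Set $x:=f(\mu)\in C^*(G)$.

The representation of $G$ on $\ell^2(G/\Lambda)$ is weakly mixing, because the
matrix of an invariant projection has constant diagonal and $G/\Lambda$ is
infinite. Since $x$ fixes the vector $\delta_\Lambda$, we have $x\notin J$.

Suppose that $x\notin K$. As the states span $B(G)$, there are a state $v$, a
number $c>0$, and distinct $\pi_1,\pi_2,\ldots\in\fin$ with
$\|\pi_n(v\cdot x)\|\ge c$. Products of states are states, so $v\cdot x\ge0$.
Hence there are vector states $u_n$ of $\pi_n$ with $\la x,u_nv\ra\ge c$. The
group $G$ is countable, so we may assume that $(u_n)$ converges pointwise, and
thus in the $w^*$-topology, to a state $u$. Then
\begin{equation}\label{pos}
  \la x,uv\ra\ge c.
\end{equation}

Fix $m$. If $\pi_n\otimes\bar\pi_m$ contains a given $\theta\in\fin$, then
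$\pi_n$ is contained in $\theta\otimes\pi_m$, which happens for only finitely
many $n$. Therefore $\|(\pi_n\otimes\bar\pi_m)(\mu)\|\le r$ for large $n$, and
for those $n$ we have
\[
  \Bigl|\sum_{s\in G}\mu^{*k}(s)\,u_n(s)\overline{u_m(s)}\Bigr|\le r^k
  \qquad(k\ge1).
\]
Letting first $n$ and then $m$ tend to infinity gives
$\sum_s\mu^{*k}(s)|u(s)|^2\le r^k$. Since $|v|\le1$, the Cauchy--Schwarz
inequality yields
\[
  |\la\mu^{*k},uv\ra|\le r^{k/2}\qquad(k\ge1).
\]
The spectral measure of $\mu$ in the state $uv$ is thus supported by
$[-\sqrt r,\sqrt r]$. Hence $\la x,uv\ra=0$, in conflict with (\ref{pos}).
\end{proof}

\begin{example}
Let $p$ be a prime, $G:=\SL(3,\Z[1/p])$, and $\Lambda:=\SL(3,\Z)$. Both groups
have property (T) (\cite{BHV}). Let $\pi$ be a finite-dimensional representation
of $G$. The group $E_{ij}(\Z)$ of elementary matrices is contained in
$E_{ij}(p^{-m}\Z)$ and is conjugate to it by a diagonal matrix in $G$. Their
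spaces of fixed vectors are nested and have the same dimension, so they
coincide. As the elementary matrices generate $G$, every $\Lambda$-invariant
vector is $G$-invariant. Let $\nu$ be uniform on a finite, symmetric generating
set of $\Lambda$, and put $\mu:=\frac12(\delta_e+\nu)$. Property (T) of
$\Lambda$ provides $r<1$ with $\|\pi(\mu)\|\le r$ for all non-trivial
$\pi\in\fin$. Hence $K\ne J$.
\end{example}

For $\SL(3,\Z)$ itself, we rely on deeper results. Given a subgroup $\Lambda$ of
$\SL(3,\Z)$, we denote its image in $\SL(3,\Z/q\Z)$ by $\Lambda_q$.

\begin{theorem}\label{quoted}
The following hold:
\begin{enumerate}
\item Every finite-dimensional, unitary representation of $\SL(3,\Z)$ factors
through $\SL(3,\Z/q\Z)$ for some $q$ \textup{(\cite{BMS}, \cite{Ste})}.
\item Every subgroup of finite index in $\SL(3,\Z)$ contains a finitely
generated, free subgroup that is Zariski dense in $\SL_3$
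\textup{(\cite[Theorem 3]{Tit})}.
\item Let $S\subset\SL(3,\Z)$ be a finite, symmetric set generating a Zariski
dense subgroup $\Lambda$. Then the index of $\Lambda_q$ in $\SL(3,\Z/q\Z)$ is
bounded independently of $q$ \textup{(\cite{Nor}, \cite{Wei})}, and the Cayley
graphs of the groups $\Lambda_q$, $q\ge1$, with respect to $S$ are a family of
expanders \textup{(\cite[Theorem 1]{BV})}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{slcor}
If $G$ has finite index in $\SL(3,\Z)$, then $K\ne J$.
\end{corollary}

\begin{proof}
Choose $\Lambda\subset G$ as in Theorem \ref{quoted}(ii). Its index is infinite,
because $G$ has property (T) and $\Lambda$ does not. Let $\nu$ be uniform on a
finite, symmetric generating set of $\Lambda$, and put
$\mu:=\frac12(\delta_e+\nu)$, a positive element of $C^*(G)$.

By Theorem \ref{quoted}(iii), there is $N$ such that, for each $q$, the
representation of $\Lambda$ on $\ell^2(\SL(3,\Z/q\Z))$ is the sum of at most $N$
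copies of $\ell^2(\Lambda_q)$. By the expander property and Cheeger's
inequality, there is $r\in(0,1)$, independent of $q$, such that $\mu$ has only
one eigenvalue greater than $r$ on $\ell^2(\Lambda_q)$, counting multiplicities.
So $\mu$ has at most $N$ such eigenvalues on $\ell^2(\SL(3,\Z/q\Z))$.

Let $\pi_1,\ldots,\pi_m\in\fin$ be distinct with $\|\pi_j(\mu)\|>r$. Apply
Theorem \ref{quoted}(i) to the representation of $\SL(3,\Z)$ induced from
$\pi_1\oplus\cdots\oplus\pi_m$. We obtain $q$ such that every $\pi_j$ factors
through $G_q$. The sum of the $\pi_j$ then embeds into
$\ell^2(G_q)\subset\ell^2(\SL(3,\Z/q\Z))$, whence $m\le N$. Proposition
\ref{gap} now applies.
\end{proof}

\section{Diagonals for Kazhdan groups}

We keep the notation of Section \ref{sec2} and cut $\Delta^*x$ by the central
projection $z\otimes1$ of $\W$. For $x\in C^*(G)$, put
\[
  X_x:=(z\otimes1)\Delta^*x,
  \qquad\text{so that}\qquad
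  \la X_x,u\otimes v\ra=\la x,u_\ap v\ra .
\]
The first lemma says that a diagonal on $\cS(G)$ can be applied to $X_x$ if
$x\in K$.

\begin{lemma}\label{cut}
Let $G$ be a locally compact group with property \textup{(T)}. Then:
\begin{enumerate}
\item $R_wX_x=X_{w\cdot x}$ and $L_wX_x=X_{w_\ap\cdot x}$ for $x\in C^*(G)$ and
$w\in B(G)$;
\item $X_x=\Delta^*x$ for $x\in J$;
\item $X_x\in\cS(G)$ for $x\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The first identity is clear. By (\ref{mult}),
\[
  \la L_wX_x,u\otimes v\ra=\la x,w_\ap u_\ap v\ra
  =\la X_{w_\ap\cdot x},u\otimes v\ra .
\]

(ii): For all $u,v\in B(G)$, the function $(u-u_\ap)v$ belongs to
$B_\wm(G)=J^\perp$.

(iii): The map $y\mapsto X_y$ is bounded and linear, hence weakly continuous. By
(i), it suffices to show that $w\mapsto w\cdot x$ and $w\mapsto w_\ap\cdot x$
are $w^*$-weakly continuous maps into $C^*(G)$. We have already seen this for
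the first one. For the second, let $v\in B(G)$. Then
\[
  \la w_\ap\cdot x,v\ra=\la v\cdot x,w_\ap\ra=\la z(v\cdot x),w\ra,
\]
and $z(v\cdot x)\in C^*(G)$ by the definition of $K$.
\end{proof}

\begin{proposition}\label{KJ}
Let $G$ be a locally compact group with property \textup{(T)} such that $B(G)$
is operator Connes-amenable. Then $K=J$.
\end{proposition}

\begin{proof}
Proposition \ref{diag} provides a diagonal $\M$ on $\cS(G)$. Define
$\epsilon\in B(G)$ by
\[
  \la x,\epsilon\ra:=\la x,1\ra-\la X_x,\M\ra\qquad(x\in C^*(G)).
\]
Lemma \ref{cut}(ii) shows that $\epsilon\in J^\perp=B_\wm(G)$. For
$w\in B_\wm(G)$ and $x\in K$, we compute
\begin{align*}
  \la x,w\epsilon\ra
  &=\la x,w\ra-\la X_{w\cdot x},\M\ra\\
  &=\la x,w\ra-\la R_wX_x,\M\ra, &&\text{by Lemma \ref{cut}(i)},\\
  &=\la x,w\ra-\la L_wX_x,\M\ra, &&\text{by Lemma \ref{cut}(iii)},\\
  &=\la x,w\ra, &&\text{by Lemma \ref{cut}(i), as }w_\ap=0.
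\end{align*}
Thus $\epsilon$ represents an identity for $B_\wm(G)/K^\perp$, and $K=J$ by
Proposition \ref{noid}.
\end{proof}

\begin{remark}
If the almost periodic compactification of $G$ is finite, then so is $\fin$. In
that case, $K=C^*(G)$ and $\dim J<\infty$, so $K=J$ only for finite $G$.
Proposition \ref{KJ} therefore contains the first of the two theorems of
\cite{RSW} quoted in the introduction.
\end{remark}

Our main theorem is now at hand.

\begin{theorem}\label{main}
Let $G$ be a discrete group. In each of the following cases, $B(G)$ is not
operator Connes-amenable:
\begin{enumerate}
\item $G$ has property \textup{(T)}, and there are $r<1$ and a finitely
supported, symmetric probability measure $\mu$ on a subgroup of infinite index
such that $\|\pi(\mu)\|\le r$ for all but finitely many $\pi\in\fin$;
\item $G$ contains a copy of a subgroup of finite index in $\SL(3,\Z)$.
\end{enumerate}
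\end{theorem}

\begin{proof}
In case (i), combine Propositions \ref{gap} and \ref{KJ}. In case (ii), we may
pass to the subgroup and then use Corollary \ref{slcor} and Proposition
\ref{KJ}.
\end{proof}

\begin{corollary}
For a subgroup $G$ of finite index in $\SL(n,\Z)$, the following are equivalent:
\begin{enumerate}
\item $B(G)$ is operator Connes-amenable;
\item $C^*(G)$ is residually finite-dimensional;
\item $n\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (iii) follows from Theorem \ref{main}, and
(ii) $\Rightarrow$ (i) is \cite[Theorem 4.6]{RS}.

(iii) $\Rightarrow$ (ii): The group $G$ has a free subgroup $F$ of finite index,
and $C^*(F)$ is residually finite-dimensional (\cite{Cho}). Any representation
$\sigma$ of $G$ is contained in the one induced from $\sigma|_F$. By the
continuity of induction, $\sigma$ is weakly contained in the family of
finite-dimensional representations of $G$.
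\end{proof}

All these groups are residually finite. So the factorization property, which is
necessary by \cite{RSW}, is not sufficient for the operator Connes-amenability
of $B(G)$. The example $\SL(3,\Z[1/p])$ from Section \ref{sec2} shows this
without recourse to Theorem \ref{quoted}.

\section{Groups with an injective von Neumann algebra}

For non-discrete groups, there is a further obstruction, which does not involve
property (T). J.~Crann and Z.~Tanko (\cite{CT}) obtained invariant states on the
group von Neumann algebra $\VN(G)$ from completely contractive $A(G)$-module
maps. We have no control over the norm of a diagonal, so we produce the required
invariance by averaging.

\begin{lemma}\label{inv}
Let $G$ be a locally compact group. If there is a diagonal on $\cS(G)$, then
there is one, say $\M$, with
\[
  \la(s\otimes s)X(t\otimes t),\M\ra=\la X,\M\ra\qquad(X\in\W,\ s,t\in G).
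\]
\end{lemma}

\begin{proof}
The diagonals on $\cS(G)$ form a norm closed, convex set
$\mathcal D\subset\W^*$. Put $\tau_{s,t}X:=(s\otimes s)X(t\otimes t)$. Then
\[
  L_w\tau_{s,t}=\tau_{s,t}L_{w_{s,t}},\qquad
  R_w\tau_{s,t}=\tau_{s,t}R_{w_{s,t}},\qquad
  \tau_{s,t}\Delta^*x=\Delta^*(sxt).
\]
Since $w\mapsto w_{s,t}$ is a $w^*$-continuous bijection of $B(G)$, the map
$\tau_{s,t}$ preserves $\cS(G)$, and its adjoint preserves $\mathcal D$.

Write an element of $\mathcal D$ as $(\Pi(\cdot)\xi\mid\eta)$, where $\Pi$ is a
unital $^*$-representation of the $C^*$-algebra $\W$. By what we just saw, the
functional stays in $\mathcal D$ if $\xi$ and $\eta$ are moved, independently of
each other, by the unitaries $\Pi(s\otimes s)$. It thus stays in $\mathcal D$ if
they are replaced by the vectors $\xi_0$ and $\eta_0$ of least norm in the
closed convex hulls of their orbits. These vectors are invariant, so
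$\M:=(\Pi(\cdot)\xi_0\mid\eta_0)$ is as required.
\end{proof}

We let $B(G)$ act on $L^2(G)$ by pointwise multiplication.

\begin{lemma}\label{coef}
For $T\in\mathcal B(L^2(G))$ and $\xi,\eta\in L^2(G)$, there is
$X_{T,\xi,\eta}\in\cS(G)$ of norm at most $\|T\|\|\xi\|\|\eta\|$ such that
\[
  \la X_{T,\xi,\eta},u\otimes v\ra=(uTv\xi\mid\eta)\qquad(u,v\in B(G)).
\]
\end{lemma}

\begin{proof}
Let $W^*(G)$ act on the space $\mathcal H$ of the universal representation, and
put $\mathcal K:=\mathcal H\otimes\mathcal H$. Define
$U,V\colon\mathcal K\to L^2(G,\mathcal K)$ by
\[
  (U\zeta)(s):=\xi(s)(1\otimes s)\zeta
  \quad\text{and}\quad
  (V\zeta)(s):=\eta(s)(s^{-1}\otimes1)\zeta .
\]
Then $\|U\|=\|\xi\|$ and $\|V\|=\|\eta\|$. The operator $X:=V^*(T\otimes1)U$
commutes with $W^*(G)'\otimes W^*(G)'$ and hence lies in $\W$. If
$u(s)=(sa_1\mid b_1)$ and $v(s)=(sa_2\mid b_2)$, then
\[
  (X(a_1\otimes a_2)\mid b_1\otimes b_2)=(T(v\xi)\mid\bar u\eta),
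\]
which is the asserted formula. It implies that
\begin{equation}\label{act}
  L_wX_{T,\xi,\eta}=X_{T,\xi,\bar w\eta}
  \quad\text{and}\quad
  R_wX_{T,\xi,\eta}=X_{T,w\xi,\eta}.
\end{equation}
The maps $w\mapsto w\xi$ and $w\mapsto\bar w\eta$ into $L^2(G)$ are $w^*$-weakly
continuous, since a product of two $L^2$-functions is in $L^1(G)$. Together with
the norm estimate, this shows that $X\in\cS(G)$.
\end{proof}

Let $\lambda$ and $\rho$ be the left and the right regular representation of
$G$.

\begin{theorem}\label{state}
Let $G$ be a locally compact group such that $B(G)$ is operator Connes-amenable.
Then $\VN(G)$ has a state that is invariant under conjugation by $\lambda(G)$.
\end{theorem}

\begin{proof}
Let $\M$ be as in Lemma \ref{inv}, and define a bounded, linear map $\Phi$ on
$\mathcal B(L^2(G))$ by
\[
  (\Phi(T)\xi\mid\eta):=\la X_{T,\xi,\eta},\M\ra .
\]
By (\ref{act}), each $\Phi(T)$ commutes with $B(G)$. As $B(G)$ is $w^*$-dense in
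the maximal abelian algebra $L^\infty(G)$, we have $\Phi(T)\in L^\infty(G)$.
Moreover, $\Phi(1)=1$ because $X_{1,\xi,\eta}=\Delta^*(\xi\bar\eta)$.

Let $s,t\in G$ and $Y:=\lambda(s)\rho(t^{-1})$. Then $Y^*uY=u_{s,t}$ for
$u\in B(G)$, and therefore
\[
  (s\otimes s)X_{T,\xi,\eta}(t\otimes t)=X_{YTY^*,Y\xi,Y\eta}.
\]
The invariance of $\M$ yields $\Phi(YTY^*)=Y\Phi(T)Y^*$.

Now let $T\in\VN(G)$. Taking $s=e$ shows that the function $\Phi(T)$ is
invariant under right translation, so it is a constant $\phi(T)$. Taking $t=e$
shows that the bounded functional $\phi$ is invariant under conjugation by
$\lambda(G)$. Its hermitian part is invariant, too, and has the value $1$ at
$1$. By the uniqueness of the Jordan decomposition, the positive part of that
functional is invariant. It is non-zero and can be normalized to a state.
\end{proof}

\begin{corollary}\label{injcor}
For a locally compact group $G$ such that $\VN(G)$ is injective, the following
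are equivalent:
\begin{enumerate}
\item $B(G)$ is operator Connes-amenable;
\item $G$ is amenable.
\end{enumerate}
This applies to all almost connected groups and to all groups of type
\textup{I}.
\end{corollary}

\begin{proof}
(ii) $\Rightarrow$ (i) is in \cite{RS}.

(i) $\Rightarrow$ (ii): We argue as in \cite{LP}. Let
$\mathcal E\colon\mathcal B(L^2(G))\to\VN(G)$ be a conditional expectation, and
let $\phi$ be a state as in Theorem \ref{state}. The state $\phi\circ\mathcal E$
is invariant under conjugation by $\lambda(G)$, so it restricts to a left
invariant mean on $L^\infty(G)$.

For the injectivity of $\VN(G)$ in the two cases mentioned, see \cite{Con} and
\cite{Pat}.
\end{proof}

\begin{example}
The algebras $B(\SL(2,\R))$ and $B(\SL(2,\Q_p))$ are not operator
Connes-amenable, although $B(\SL(2,\Z))$ is.
\end{example}

\begin{remark}
By \cite[Section 3]{CT}, the conclusion of Theorem \ref{state} means that $G$ is
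inner amenable, and it passes to closed subgroups. So, for arbitrary $G$, the
operator Connes-amenability of $B(G)$ forces the identity component of $G$ to be
amenable.
\end{remark}

\section{Normal, virtual operator diagonals}

It remains to look at the group $\F_2$, for which the analogy with $M(G)$ broke
down. The space $\cF(G)$ allows more cuts than $\cS(G)$, and no analogue of
property (T) is needed. This time we cut by a positive contraction that records
which of the two variables is closer to a given ideal.

\begin{proposition}\label{square}
Let $G$ be a countable, discrete group such that $B(G)$ has a normal, virtual
operator diagonal. Let $I$ be a $w^*$-closed ideal of $B(G)$ that is invariant
under left and right translation. Then the products $uv$ with $u,v\in I$ span a
$w^*$-dense subspace of $I$.
\end{proposition}

\begin{proof}
The preannihilator of $I$ is a closed ideal of $C^*(G)$. Let $P\in W^*(G)$ be
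its central support, so that $I$ consists of the functionals vanishing on
$PW^*(G)$. Being separable, this ideal contains commuting, positive contractions
$0=e_0\le e_1\le\cdots$ that increase to $P$ and satisfy $e_{n+1}e_n=e_n$. The
series
\[
  C:=\sum_{n=1}^\infty(1-e_n)\otimes(e_n-e_{n-1})
\]
converges strongly in $\W$. We have $0\le C\le1\otimes P$ and
$((1-P)\otimes1)C=(1-P)\otimes P$.

Let $y\in C^*(G)$ annihilate all products $uv$ with $u,v\in I$. This means that
$((1-P)\otimes(1-P))\Delta^*y=0$. For $X:=C\,\Delta^*y$, it follows that
\[
  ((1-P)\otimes1)X=((1-P)\otimes1)\Delta^*y
  \quad\text{and}\quad
  (1\otimes(1-P))X=0,
\]
that is,
\begin{equation}\label{cross}
  \la X,u\otimes v\ra=\la y,uv\ra
  \quad\text{and}\quad
  \la X,v\otimes u\ra=0
  \qquad(u\in I,\ v\in B(G)).
\end{equation}

We claim that $X\in\cF(G)$. Consider the set of those $u\in B(G)$ for which both
$\la X,u\otimes\cdot\ra$ and $\la X,\cdot\otimes u\ra$ belong to $C^*(G)$. It is
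a norm closed subspace, and it contains $I$ by (\ref{cross}). For each $m$, the
products $(e_m\otimes1)C$ and $(1\otimes e_m)C$ are finite sums of elementary
tensors over $C^*(G)$. Since $\Delta^*y\in C^*(G)\otimes_{\min}C^*(G)$, both
$(e_m\otimes1)X$ and $(1\otimes e_m)X$ lie in that algebra. So our subspace also
contains the functional $x\mapsto\la e_mx,u\ra$ for every $u\in B(G)$. These
functionals converge in norm to $x\mapsto\la Px,u\ra$, which differs from $u$ by
an element of $I$. The claim follows.

Let $\M$ be a normal, virtual operator diagonal, and let $w\in I$. As $I$ is an
ideal, (\ref{cross}) gives $L_wX=\Delta^*(w\cdot y)$ and $R_wX=0$. Hence
\[
  \la y,w\ra=\la L_wX,\M\ra=\la R_wX,\M\ra=0 .
\]
So $y$ annihilates $I$, and the Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{theorem}\label{free}
If a discrete group $G$ contains $\F_2$, then $B(G)$ has no normal, virtual
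operator diagonal.
\end{theorem}

\begin{proof}
We may suppose that $G=\F_2$. Let $I$ be the $w^*$-closure of
$B(G)\cap\ell^4(G)$, one of the translation invariant ideals considered in
\cite{BG}. A product of two $\ell^4$-functions lies in $\ell^2(G)\subset A(G)$.
By the separate $w^*$-continuity of multiplication, all products of two elements
of $I$ lie in the $w^*$-closed subspace $B_r(G)=C_r^*(G)^*$.

Fix $c$ with $3^{-1/2}<c<3^{-1/4}$, and let $|\cdot|$ be the word length. By
\cite{Haa}, the function $s\mapsto c^{|s|}$ is positive definite, and it is not
in $B_r(G)$ because $c>3^{-1/2}$. It is in $\ell^4(G)$ because $3c^4<1$. Thus
$I\not\subset B_r(G)$, and $I$ violates the conclusion of Proposition
\ref{square}.
\end{proof}

\begin{corollary}\label{lincor}
For a discrete group $G$ that is linear over some field, the following are
equivalent:
\begin{enumerate}
\item $B(G)$ has a normal, virtual operator diagonal;
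\item $G$ is amenable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii): By Theorem \ref{free}, $G$ does not contain $\F_2$. Its
finitely generated subgroups are then virtually solvable (\cite{Tit}), so $G$ is
amenable.

(ii) $\Rightarrow$ (i): Let $(v_\alpha)$ be a net of finitely supported states
converging pointwise to $1$. Put $m_\alpha(s,s):=v_\alpha(s)$, and
$m_\alpha(s,t):=0$ for $s\ne t$. This is a finitely supported, positive definite
function on $G\times G$, so it has norm one in
$A(G\times G)=A(G)\hat\otimes A(G)$. Moreover,
$(w\otimes1)m_\alpha=(1\otimes w)m_\alpha$ for $w\in B(G)$, and
$\Delta m_\alpha=v_\alpha$. Any $w^*$-cluster point of $(m_\alpha)$ in $\W^*$ is
a normal, virtual operator diagonal.
\end{proof}

Two test cases for the general question of \cite{RSW} are not decided by our
results. We do not know whether $B(\F_2\times\F_2)$ is operator
Connes-amenable. Nor do we know whether $B(G)$ can be operator Connes-amenable
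for an infinite, discrete group with property (T). By \cite{RS}, a negative
answer to the latter would show that the full $C^*$-algebra of such a group is
never residually finite-dimensional.

\end{document}
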